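\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\w}{\mathbf{w}}

\begin{document}

\title[Cyclically fully commutative elements: a short proof]
{A short proof of the characterization of cyclically fully commutative elements in finite and affine Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cyclically fully commutative elements of a Coxeter group are those whose reduced expressions stay reduced and fully commutative under all cyclic shifts. P\'etr\'eolle characterized them by two forbidden patterns in a cylindric heap, and listed them in finite and affine types by going through the classification of fully commutative elements. We prove both results directly, by writing a word on a circle and examining the arcs between successive occurrences of a generator. The only result quoted is Tits's solution of the word problem. Types $\tilde B$, $\tilde C$ and $\tilde D$ are settled by a single induction. We also give complete proofs in the exceptional types, and correct the enumeration in types $\tilde E_6$ and $\tilde E_7$.
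\end{abstract}

\maketitle

\section*{Introduction}

In a Coxeter group $W$, an element is called fully commutative (FC) when its reduced expressions form one commutation class. The basic theory is due to Fan, Graham and Stembridge (see \cite{STEM1}), and the FC elements of the affine groups were classified by Biagioli, Jouhet and Nadeau \cite{BJN}. Boothby \emph{et al.} \cite{BBEEGM} introduced the cyclically fully commutative (CFC) elements, and described them in the groups which have finitely many. P\'etr\'eolle \cite{PET} then characterized CFC elements in two stages. The first is a criterion valid in every Coxeter group, in terms of the cylindric transformation of a heap \cite[Theorem~1.11]{PET}; a related notion of toric heap is developed in \cite{CM}. The second is an explicit list of words in each affine type \cite[Theorems~2.1, 3.1, 3.4, 3.7, 3.9]{PET}. This list is extracted from the classification in \cite{BJN}, which has five families in each of the types $\tilde B$, $\tilde C$, $\tilde D$, and in the exceptional types its proof is only sketched. Al Harbat's treatment of type $\tilde C$ \cite[Remark~4.9]{ALH} also starts from a description of all FC elements.

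Here we prove both stages without classifying FC elements, and without Stembridge's criterion for FC heaps. We write the word on a circle and call \emph{gap} an arc between two successive occurrences of a generator. Invariance under cyclic shifts then needs no proof. More importantly, every gap is followed by another one, so a local constraint propagates all the way round. In types $\tilde B$, $\tilde C$, $\tilde D$ this is the content of Lemma~\ref{bounce}, which takes the place of the five families and of the case analysis performed on them.

Several ingredients are borrowed. The circle already appears in \cite{BBEEGM}. Counting the neighbours between successive occurrences of a generator is familiar from minuscule elements \cite{STEM2} and full heaps \cite{GRE2}. The nesting argument of Corollary~\ref{nest} is the one used for FC elements of type $\tilde A$ in \cite[Proposition~2.1]{BJN}, a result credited there to Green \cite{GRE1}. In the exceptional types we use a circular variant of Jones's normal form \cite{JON}, and two elementary spacing arguments known from pinwheel scheduling \cite{PIN}.

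Section~1 introduces gaps and proves the cylindric criterion (Theorem~\ref{cyl}). Section~2 deals with types $\tilde A$ and $A$, and Section~3 with all other finite and affine types. Each characterization is followed by the enumeration according to length, which no other proof depends on. References to \cite{PET} are to its 2014 arXiv version.

\section{Cyclically fully commutative elements, gaps and heaps}

\subsection{Cyclically fully commutative elements}

Let $(W,S)$ be a Coxeter system with matrix $(m_{st})$ and diagram $\Gamma$. Two generators $s,t$ are \emph{neighbours} if $m_{st}\geq3$, and the edge joining them is \emph{simple} if $m_{st}=3$. An \emph{FC word} is a reduced expression of an FC element. An element is CFC if all cyclic shifts of all its reduced expressions are FC words, and these reduced expressions are then called \emph{CFC words}. Words are not assumed to be reduced unless we say so.

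Tits's theorem \cite[Theorem~3.3.1]{BB} says that braid relations connect any two reduced expressions of an element, and transform any non-reduced word into one with a factor $ss$. We use it in the following standard form (compare \cite[Proposition~2.1]{STEM1}).

\begin{proposition}\label{tits}
A word is an FC word if and only if no word obtained from it by commutations has a factor $ss$, or a factor $sts\cdots$ of length $m_{st}$ with $3\leq m_{st}<\infty$.
\end{proposition}

\subsection{Gaps and CFC elements}

Write the letters of a word $\w$ clockwise on a circle, and call their positions \emph{points}. Arcs are open and read clockwise. A generator is \emph{repeated} if it occurs at least twice.

\begin{definition}
For a repeated generator $s$, an \emph{$s$-gap} is the arc from an occurrence of $s$ to the next one. Its \emph{content} is the set of its points labelled by neighbours of $s$. The gap is \emph{empty} if its content has no point, and \emph{thin} if it has exactly one.

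A \emph{braid} is a sequence of $m=m_{st}$ distinct points $p_1,\dots,p_m$, where $3\leq m<\infty$, labelled alternately $s$ and $t$, such that for each $i\leq m-2$ the arc from $p_i$ to $p_{i+2}$ is a gap with content $\{p_{i+1}\}$.
\end{definition}

Call two words \emph{equivalent} if they are related by commutations and cyclic shifts. These moves keep the cyclic order of the occurrences of any two neighbours, so they preserve gaps, contents and braids.

\begin{lemma}\label{gap}
A word is a CFC word if and only if it has no empty gap and no braid.
\end{lemma}

\begin{proof}
The factors in Proposition~\ref{tits} give an empty gap or a braid. So if $\w$ has neither, all words equivalent to $\w$ are FC words, and $\w$ is a CFC word.

Suppose that $\w$ has a braid, and take the cyclic shift starting at $p_1$. Each $p_{i+1}$ is the first point labelled $s$ or $t$ after $p_i$, so $p_1,\dots,p_m$ appear in this order. The letters between $p_1$ and $p_2$ commute with $p_1$, those between $p_{m-1}$ and $p_m$ commute with $p_m$, and those between any other $p_i$ and $p_{i+1}$ commute with both $s$ and $t$. Commutations therefore gather $p_1,\dots,p_m$ into a factor, and this shift is not an FC word. In the same way, the two ends of an empty gap can be brought together.
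\end{proof}

\begin{corollary}[Nesting]\label{nest}
Let $m_{st}=3$. In a CFC word, an $s$-gap containing no neighbour of $s$ other than $t$ contains at least two occurrences of $t$. The first two bound a shorter $t$-gap, which contains no $s$.
\end{corollary}

\begin{proof}
With no $t$ the gap would be empty, and with one it would give a braid $sts$.
\end{proof}

\subsection{Cylindric transformation of heaps}

We recall the definitions of \cite{PET}. The \emph{heap} $H$ of $\w$ is the partial order on the points generated by $p\prec p'$ whenever $p$ precedes $p'$ in $\w$ and their labels are equal or neighbours. The points labelled $s$ form a chain $H_s$, and those labelled by two neighbours $s,t$ form a chain $H_{\{s,t\}}$. The \emph{cylindric transformation} $H^c$ consists of the following relations $p\prec_c p'$ between distinct points.
\begin{itemize}
\item If the labels are neighbours $s,t$: either $p'$ comes just after $p$ in $H_{\{s,t\}}$, or $p$ is the last and $p'$ the first point of $H_{\{s,t\}}$.
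\item If both labels are $s$: either $p'$ covers $p$ in $H$, or $p$ is maximal and $p'$ is minimal in $H$.
\end{itemize}
(The condition $p\neq p'$ is implicit in \cite{PET}; it is needed already for one-letter words.) A chain $p_1\prec_c\cdots\prec_c p_m$ of $m\geq3$ distinct points, labelled alternately by two neighbours, is \emph{cylindric convex} if every $\prec_c$-chain of distinct points from $p_1$ to $p_m$ lies in $\{p_1,\dots,p_m\}$.

\begin{Theorem}\label{cyl}
In any Coxeter group, a word with heap $H$ is a CFC word if and only if $H^c$ contains
\begin{itemize}
\item no relation $p\prec_c p'$ between points with the same label, and
\item no cylindric convex chain of length $m_{st}$ labelled $s,t,s,\dots$, with $3\leq m_{st}<\infty$.
\end{itemize}
\end{Theorem}

\begin{proof}
On the circle, $p\prec_c p'$ means that the arc from $p$ to $p'$ is an empty gap, or that the two labels are neighbours and neither occurs in this arc. By Lemma~\ref{gap}, it remains to see that the chains in the second condition are the braids.

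A braid is a $\prec_c$-chain. If $i\leq m-2$ and $p_i\prec_c v$, then $v$ is in the content of the gap starting at $p_i$, so $v=p_{i+1}$. Likewise $v\prec_c p_m$ forces $v=p_{m-1}$. Hence the braid is the only chain of distinct points from $p_1$ to $p_m$, and it is cylindric convex.

For the converse, note that two points with equal or neighbouring labels are joined by a $\prec_c$-chain running along the arc from the first to the second. Indeed, if they are not related, the arc contains a point whose label is equal to or a neighbour of each of theirs, and we induct on the length of the arc. Now take a chain $p_1\prec_c\cdots\prec_c p_m$ of $m=m_{st}$ distinct points, labelled $s,t,s,\dots$, which is not a braid. The arcs from $p_i$ to $p_{i+2}$ are gaps, so the content of one of them has a point $v$ labelled neither $s$ nor $t$. Replace $p_i\prec_c p_{i+1}\prec_c p_{i+2}$ by a chain along this arc through $v$. The new chain from $p_1$ to $p_m$ makes less than one turn, so its points are distinct. Thus the original chain is not cylindric convex.
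\end{proof}

\section{CFC elements in types $\tilde A$ and $A$}

\subsection{Characterization}

The diagram of $\tilde A_{n-1}$, $n\geq3$, is a cycle of simple edges with vertices $s_i$, $i\in\mathbb Z/n\mathbb Z$. We say that two generators, or two disjoint sets of generators, \emph{alternate} if their occurrences alternate around the circle. Equivalently, they alternate in the word and occur equally often, which is the wording used in \cite{PET}.

\begin{Theorem}\label{thmA}
A word of type $\tilde A_{n-1}$ is a CFC word if and only if one of the following holds:
\begin{itemize}
\item[(a)] no generator is repeated;
\item[(b)] all generators are repeated, and $s_i$ and $s_{i+1}$ alternate for all $i$.
\end{itemize}
In type $A_{n-1}$, the CFC words are those satisfying \textup{(a)}.
\end{Theorem}

\begin{proof}
If a CFC word had an $s_i$-gap without $s_{i-1}$, nesting would give a shorter $s_{i+1}$-gap without $s_i$, and so on forever. So every $s_i$-gap contains $s_{i-1}$, and by symmetry $s_{i+1}$. If one generator is repeated, it follows that all are, and that (b) holds. Conversely, the words in (a) and (b) have no empty or thin gap, so Lemma~\ref{gap} applies. The words of type $A_{n-1}$ are those without $s_0$.
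\end{proof}

\subsection{Enumeration}

Let $W^{CFC}(q)$ be the length generating function of the CFC elements, and $P_\Gamma(q)$ that of the elements with no repeated generator. A commutation class is determined by the multiplicities of the generators and by the \emph{edge subwords}, obtained by keeping only the occurrences of two neighbours. Hence an element with no repeated generator amounts to a subset $I\subseteq S$ with an acyclic orientation of the $e(I)$ edges inside $I$. When $\Gamma$ is a tree, this gives
\[
P_\Gamma(q)=\sum_{I\subseteq S}2^{e(I)}q^{|I|}.
\]
In type $\tilde A_{n-1}$ one subtracts $2q^n$ from this sum.

\begin{corollary}
We have $\displaystyle \tilde A_{n-1}^{CFC}(q)=P_\Gamma(q)+\frac{(2^n-2)\,q^{2n}}{1-q^n}$.
\end{corollary}

\begin{proof}
An element satisfying (b) is determined by the common multiplicity $k\geq2$ and by the orientation of $\Gamma$ given by first occurrences. This orientation is acyclic, and each of the $2^n-2$ acyclic orientations arises from the $k$-th power of an ordering of $S$.
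\end{proof}

\section{Types $\tilde C$, $\tilde B$, $\tilde D$, $B$, $D$ and exceptional types}

\subsection{Characterization in classical types}

Let $n\geq2$. We arrange the diagram in \emph{columns} $0,\dots,n$. For $0<i<n$, column $i$ is $\{s_i\}$, and $s_1,\dots,s_{n-1}$ is a path of simple edges. Column $0$ is either one generator $t$ with $m_{ts_1}=4$, or a \emph{fork} of two commuting generators $t_1,t_2$ joined to $s_1$ by simple edges. Column $n$ is $\{u\}$ or a fork $\{u_1,u_2\}$, attached to $s_{n-1}$ in the same way. With zero, one or two forks we get $\tilde C_n$, $\tilde B_{n+1}$ or $\tilde D_{n+2}$. Let $T$ stand for $t$ or $t_1t_2$, and $U$ for $u$ or $u_1u_2$; in each occurrence, the two letters of a fork may be written in either order.

\begin{Theorem}\label{thmBCD}
A word of type $\tilde C_n$, $\tilde B_{n+1}$ or $\tilde D_{n+2}$ is a CFC word if and only if one of the following holds:
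\begin{itemize}
\item[(a)] no generator is repeated;
\item[(b)] all the $s_i$ are repeated, any two consecutive columns alternate, and the two generators of each fork alternate;
\item[(c)] it is a cyclic shift of $(Ts_1\cdots s_{n-1}Us_{n-1}\cdots s_1)^k$ for some $k\geq1$.
\end{itemize}
In types $B_n$ and $D_{n+1}$, the CFC words are those satisfying \textup{(a)}.
\end{Theorem}

Call an $s_i$-gap \emph{right} if it has no letter of column $i-1$, and \emph{left} if it has no letter of column $i+1$. Note that in a CFC word no $s_1$-gap contains a generator of column $0$ twice, since this would create an empty gap. The same holds for $s_{n-1}$ and column $n$.

\begin{lemma}\label{bounce}
In a CFC word, a right $s_i$-gap has content $s_{i+1}s_{i+1}$ if $i<n-1$, and $U$ if $i=n-1$. Moreover, the next $s_i$-gap is left. The symmetric statement holds for left gaps.
\end{lemma}

\begin{proof}
We use descending induction on $i$. For $i=n-1$, the content consists of distinct generators of column $n$. It is neither empty nor a single $u_j$, so it is $U$. If the next gap contained $u$ or $u_j$, we would have a braid $s_{n-1}us_{n-1}u$ or $u_js_{n-1}u_j$. So the next gap is left.

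For $i<n-1$, nesting shows that our gap contains at least two $s_{i+1}$, and that the first two bound a right $s_{i+1}$-gap. By induction the next $s_{i+1}$-gap is left, so by nesting it contains two $s_i$. In other words, the second $s_{i+1}$ is followed by two $s_i$ before any further $s_{i+1}$. This proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBCD}]
Take a CFC word with a repeated generator. As no gap is empty, some $s_i$ is repeated.

Suppose first that no gap is left or right, so that every $s_i$-gap meets both adjacent columns. Then all the $s_i$ are repeated, and consecutive ones alternate. Each $s_1$-gap contains a generator of column $0$, and none twice. In the case of a fork, two successive $s_1$-gaps cannot both contain $t_j$, as $t_js_1t_j$ would be a braid; so they contain $t_1$ alone and $t_2$ alone in turn. The same applies to column $n$, and (b) holds.

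Otherwise there is a left gap by Lemma~\ref{bounce}, and hence a left $s_1$-gap by nesting. By the lemma, the $s_1$-gaps are left and right in turn, and columns $0$ and $1$ form the circular word $(Ts_1s_1)^k$. Assume that columns $0,\dots,i$ form
\[
(Ts_1\cdots s_i\,s_i\cdots s_1)^k .
\]
The gaps between two middle letters $s_i$ are right. By the lemma, column $i+1$ contributes exactly $s_{i+1}s_{i+1}$ (or $U$) to each of them, and nothing to the other $s_i$-gaps. Induction on $i$ gives (c).

Conversely, the listed words have no empty gap. The only thin gaps are those of $t$ and $u$ in case (b), and those with content $t$ or $u$ in case (c). They all belong to edges labelled $4$, where a braid would need a thin gap with content each of the two generators. So there is no braid, and Lemma~\ref{gap} applies.

Finally, the words of type $B_n$ or $D_{n+1}$ are those avoiding column $n$, which rules out (b) and (c).
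\end{proof}

\subsection{Enumeration in classical types}

\begin{corollary}
We have
\begin{align*}
\tilde C_n^{CFC}(q)&=P_\Gamma(q)+\frac{2^n\,q^{2n+2}}{1-q^{n+1}}+\frac{2n\,q^{2n}}{1-q^{2n}},\\
\tilde B_{n+1}^{CFC}(q)&=P_\Gamma(q)+\frac{2^{n+1}q^{2n+2}}{1-q^{2n+2}}+\frac{(2n+2)\,q^{2n+1}}{1-q^{2n+1}},\\
\tilde D_{n+2}^{CFC}(q)&=P_\Gamma(q)+\frac{(2^{n+2}+2n+4)\,q^{2n+2}}{1-q^{2n+2}}.
\end{align*}
\end{corollary}

\begin{proof}
The three cases are disjoint. Let $f$ be the number of forks. In case (b), all columns have the same number $k\geq2$ of points, with $k$ even if $f>0$. We choose freely which of two consecutive columns occurs first, and which generator of each fork occurs first. This gives $2^{n+f}$ elements of length $k(n+1)$. In case (c) the length is $k(2n+f)$, and the only possible commutations are inside $T$ and $U$. A period can be cut before any of its $2n$ factors $T,s_i,U$, or inside a fork in two ways. This gives $2n+2f$ elements.
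\end{proof}

\subsection{Exceptional types}

The \emph{support} of a word is the set of generators occurring in it. By Lemma~\ref{gap}, a word is a CFC word if and only if its restriction to each connected component of the support is one. So it suffices to list the CFC words with connected support and a repeated generator.

An \emph{arm} of length $a\geq0$ at a generator $c$ is a sequence $r_1,\dots,r_a$ such that $c=r_0,r_1,\dots,r_a$ is a path of simple edges, and $r_1,\dots,r_a$ lie on no other edge of $\Gamma$.

\begin{lemma}\label{arm}
Consider a CFC word with connected support and an arm at $c$. If some $r_i$ is repeated, so is $c$. If $c$ is repeated then, up to equivalence, each occurrence of $c$ is followed by a factor $r_1\cdots r_h$ with $0\leq h\leq a$, and the arm occurs nowhere else. Call $h$ the \emph{height} of the $c$-gap containing this factor. A gap of positive height is followed by a gap of smaller height.
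\end{lemma}

\begin{proof}
For $i\geq1$, every $r_i$-gap contains $r_{i-1}$, since otherwise repeated nesting would end in an empty $r_a$-gap. This gives the first assertion. If $c$ is repeated, it also shows, together with the connectedness of the support, that going backwards from an $r_i$ we meet an $r_{i-1}$ before any other $r_i$. For $i=a,a-1,\dots,1$, slide each $r_i$ backwards up to this $r_{i-1}$, along with the letters $r_{i+1}r_{i+2}\cdots$ already attached to it. These moves are commutations on the circle, and they give the required form. If two successive gaps had heights $1\leq h\leq h'$, their letters $r_h$ would be the ends of a braid $r_hr_{h-1}r_h$.
\end{proof}

Only letters of the arm are moved, so the lemma can be applied to several arms in turn. The remaining diagrams have one of two shapes.
\begin{itemize}
\item Three arms $x,y,z$ at a vertex $c$. Their lengths are $(1,2,a)$ with $a=2,3,4,5$ for $E_6,E_7,E_8,\tilde E_8$, then $(2,2,2)$ for $\tilde E_6$, and $(1,3,3)$ for $\tilde E_7$.
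\item An edge $\{c,d\}$ labelled $m\geq4$, with an arm $x$ at $c$ and an arm $y$ at $d$. Their lengths are $(0,0)$ for $I_2(m)$, which includes $G_2$ and $\tilde A_1=I_2(\infty)$; $(1,1)$ and $(2,1)$ for $F_4$ and $\tilde F_4$, where $m=4$; $(1,0)$ and $(2,0)$ for $H_3$ and $H_4$, where $m=5$; and $(1,0)$ for $\tilde G_2$, where $m=6$.
\end{itemize}

\begin{Theorem}\label{thmexc}
In types $E_6$, $E_7$, $E_8$, $\tilde E_8$, $F_4$ and $\tilde F_4$, no CFC word has a repeated generator. In the other exceptional types, the CFC words with connected support and a repeated generator are the words equivalent to one of the following, where $k\geq1$:
\[
\begin{array}{ll}
\tilde E_6: & (c\,x_1x_2\,y_1\;\;c\,x_1\,z_1z_2\;\;c\,y_1y_2\,z_1)^k,\ \text{or the same with $y,z$ exchanged};\\[2pt]
\tilde E_7: & (c\,x_1\,z_1z_2\;\;c\,y_1y_2y_3\,z_1\;\;c\,x_1\,y_1y_2\;\;c\,y_1\,z_1z_2z_3)^k;\\[2pt]
I_2(m): & (cd)^k\ \text{with } 4\leq 2k<m;\\[2pt]
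H_3,\,H_4: & c\,x_1\cdots x_h\,dcd\ \text{with } h\geq0;\\[2pt]
\tilde G_2: & cdcd\ \text{or}\ (c\,x_1\,dcd)^k.
\end{array}
\]
\end{Theorem}

\begin{proof}
Take such a CFC word, in the form given by Lemma~\ref{arm}. Say that a gap \emph{misses} an arm if its height in that arm is $0$. By the lemma, an arm of length $a$ is missed by at least one of any $a+1$ successive gaps.

\emph{Three arms.} The generator $c$ is repeated. Each arm contributes at most one point to the content of a $c$-gap, so no $c$-gap misses two arms. For lengths $(1,2,a)$, take a gap missing $z$. The gaps before and after it must miss $x$. Then none of these three misses $y$, a contradiction.

For lengths $(2,2,2)$ and $(1,3,3)$, an arm of length $a$ is missed by a proportion at least $1/(a+1)$ of the gaps, and these three fractions add up to $1$. So it is missed by exactly every $(a+1)$-th gap, and its heights run periodically through $a,a-1,\dots,0$. The sequence of missed arms has period $xyz$ or $xzy$ in type $\tilde E_6$, and $xyxz$ in type $\tilde E_7$. These are the listed words. Conversely, every content in these words has two points, so they are CFC words.

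\emph{An edge labelled $m\geq4$.} One of $c,d$ is repeated. A $c$-gap contains at most one $x_1$, so it must contain $d$; likewise a $d$-gap contains $c$. Hence $c$ and $d$ form a circular word $(cd)^N$ with $N\geq2$, and their thin gaps are those of height $0$. There is a braid on $\{c,d\}$ if and only if $2N\geq m$ and some $m-2$ successive points of $(cd)^N$ all start thin gaps. This settles $I_2(m)$.

In all cases some $c$-gap is thin. In types $F_4$ and $\tilde F_4$, one of the two $d$-gaps overlapping it is also thin, because $y$ has length $1$, and we get a braid. In types $H_3$, $H_4$ and $\tilde G_2$, all $d$-gaps are thin. If $N=2$, the word is $c\,x_1\cdots x_h\,dcd$. If $N\geq3$, a thin $c$-gap gives a braid when $m=5$, and two successive thin $c$-gaps give a braid when $m=6$. So we are in type $\tilde G_2$, with heights $1,0,1,0,\dots$. Conversely, the listed words have no empty gap, no thin gap on a simple edge, and no braid on $\{c,d\}$.
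\end{proof}

\begin{corollary}\label{corexc}
In types $\tilde G_2$, $\tilde E_6$ and $\tilde E_7$, the series $W^{CFC}(q)-P_\Gamma(q)$ equals respectively
\[
2q^4+\frac{6\,q^5}{1-q^5},\qquad \frac{54\,q^{12}}{1-q^{12}},\qquad \frac{56\,q^{18}}{1-q^{18}}.
\]
\end{corollary}

\begin{proof}
On a tree, any family of edge subwords with matching multiplicities comes from a word (insert one leaf at a time), and it determines the gaps and their contents. So we must count the compatible ways of cutting the circular edge subwords of the words in Theorem~\ref{thmexc}. We choose the $c$-gap containing the cut, within one period, and then the position of the cut relative to each further generator, moving away from $c$. Different choices give different edge subwords. In type $\tilde G_2$ there are $2$ choices for $cdcd$, and $4+2$ for $(c\,x_1\,dcd)^k$.

Consider an arm with periodic heights $a,\dots,0$ and a cut in a $c$-gap of height $h$. We claim that the arm offers $\binom{a+1}{h}$ choices. This is clear for $a=1$. For $a\geq2$, the $r_1$-gaps have periodic heights $a-1,\dots,0$ in the arm $r_2,\dots,r_a$. If $h=0$, the cut lies in an $r_1$-gap of height $0$. If $h>0$, it lies either after the letter $r_1$ of our gap, in an $r_1$-gap of height $h-1$, or before it, in an $r_1$-gap of height $h$ (height $0$ if $h=a$). Pascal's rule proves the claim. Multiplying over the three arms and adding over the gaps of a period, we get $2(9+9+9)=54$ in type $\tilde E_6$ and $12+16+12+16=56$ in type $\tilde E_7$.
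\end{proof}

\begin{Remark}
Theorem~\ref{thmexc} and Corollary~\ref{corexc} correct \cite[Theorem~3.9]{PET}, which has a single periodic word in type $\tilde E_6$, and the constants $23$ and $45$ in place of $54$ and $56$. The first constant cannot be odd: exchanging two arms reverses the cyclic order in which the arms are missed, so it pairs off the elements concerned. Our periodic words agree in number with Green's full heaps, two in type $\tilde E_6$ and one in type $\tilde E_7$ \cite{GRE2}, and $27$ and $56$ are the dimensions of the minuscule representations of $E_6$ and $E_7$.
\end{Remark}

\end{document}
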